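\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}

\title{Automorphism Groups of Galois $p$-Extensions of the Rational Function Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be an algebraically closed field of characteristic $p>0$. For odd $p$, Korchm\'aros, Montanucci and Speziali determined the automorphism group of the extension $z^q+z=x^m$, $s^q+s=x^{-m}$ of $\K(x)$. We consider an arbitrary Galois extension $K|\K(x)$ of $p$-power degree and genus at least two. For $p\ge5$ we prove that $G=\aut(K)$ is either a semidirect product of a $p$-group by a prime to $p$ subgroup of $\PGL(2,\K)$, or $G/O_p(G)$ is a cyclic central extension of $\PSL(2,q)$, $\PGL(2,q)$, $\PSU(3,q)$ or $\PGU(3,q)$. In the second case the fixed field of $O_p(G)$ is an explicit subfield of the Hermitian or of the Giulietti--Korchm\'aros function field. This statement fails for $p=2,3$. In every characteristic we determine the automorphism group of the compositum of two Galois $p$-extensions ramified only at $0$ and only at $\infty$, provided that neither is a rational quadratic extension.
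\end{abstract}

\section{Introduction}
Let $K$ be a function field of transcendence degree one over an algebraically closed field $\K$ of characteristic $p>0$. Its $\K$-automorphism group $\aut(K)$ is finite when the genus $\g(K)$ is at least two. Many of the fields for which this group is large are Galois extensions of $\K(x)$ whose Galois group $\Delta$ is a $p$-group. The automorphisms normalizing $\Delta$ can usually be read off the equations, and the problem is to decide whether there are others. Valentini and Madan \cite{VM} solved it for $|\Delta|=p$.

Korchm\'aros, Montanucci and Speziali \cite[Theorem 5.1]{KMS} solved it for the field
\begin{equation}\label{kms}
z^q+z=x^m,\qquad s^q+s=x^{-m},
\end{equation}
where $q$ is a power of an odd prime $p$ and $p\nmid m$. They showed that $\aut(K)$ is the semidirect product of $\Delta$ by a dihedral group of order $2m(q-1)$. Further elementary abelian families were treated by Montanucci and Zini \cite{MZ}, Fukasawa \cite{Fu}, Borges, Niemann and Zini \cite{BNZ}, and Kazemifard \cite{Ka}. For general $p$-groups, structural results are known when only one place ramifies, that is, in zero $p$-rank \cite{GMP,Ta1}. In positive $p$-rank, wild inertia groups with a rational fixed field are studied in \cite{GKT,Ta2}, where bounds for $|\aut(K)|$ are obtained.

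In Section \ref{main} we treat all Galois $p$-extensions of $\K(x)$ for $p\ge5$, with no hypothesis on $\Delta$, on the ramification, or on the size of $\aut(K)$. We prove that either $\aut(K)$ has a normal Sylow $p$-subgroup, as it does for (\ref{kms}), or its quotient by the largest normal $p$-subgroup $O$ is a cyclic central extension of $\PSL(2,q)$, $\PGL(2,q)$, $\PSU(3,q)$ or $\PGU(3,q)$; see Theorem \ref{mr}. The main point is that the fixed field of $O$ always has zero $p$-rank. In Section \ref{quot} we find its equations. The proof of Theorem \ref{mr} depends on the classification of finite simple groups.

For $p=2,3$ the statement of Theorem \ref{mr} is false, and we do not obtain a general classification. However, Section \ref{comp} extends the theorem of \cite{KMS} in every characteristic, without using simple groups. There the two equations in (\ref{kms}) are replaced by arbitrary Galois $p$-extensions ramified only at $\infty$ and only at $0$, with one necessary exclusion for $p=2$.

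\section{Background and Preliminary Results}
Our references for ramification are \cite{HKT,Se}. Let $G$ be a finite subgroup of $\aut(K)$, with fixed field $K^G$. The stabilizer of a place $P$ is $G_P=G_P^{(1)}\rtimes C$, where $G_P^{(1)}$ is a $p$-group and $C$ is cyclic of order $e$ prime to $p$. The place and its orbit are \emph{wild} if $G_P^{(1)}\ne1$, and \emph{tame} otherwise. For a wild place put
$$\delta=\delta(G,P)=-1+\sum_{i\ge1}(|G_P^{(i)}|-1),$$
so that the different exponent is $|G_P|+\delta$. An element of $G_P^{(i)}\setminus G_P^{(i+1)}$, $i\ge1$, has \emph{jump} $i$. Jumps are prime to $p$. The group $G_P^{(i)}/G_P^{(i+1)}$ embeds in $(\K,+)$, and $C$ acts on it through the $i$-th power of a faithful character. Hence $e$ divides $i(|G_P^{(i)}|-|G_P^{(i+1)}|)$. These numbers add up to $\delta+1$, so
\begin{equation}\label{cong}
\delta\ge|G_P^{(1)}|-2,\qquad \delta\equiv-1\pmod{p-1},\qquad\delta\equiv-1\pmod e.
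\end{equation}

Suppose that $K^G$ is rational. If $G$ has $k$ wild orbits, and its tame short orbits have stabilizers of orders $t_1,\dots,t_l$, then the Hurwitz genus formula reads
\begin{equation}\label{hur}
2\g(K)-2=|G|\Big(k-2+\sum_{i=1}^l\Big(1-\frac1{t_i}\Big)\Big)+\sum_{P\text{ wild}}\delta(G,P).
\end{equation}
Moreover $G$ is generated by its stabilizers. In particular, if $G$ is a $p$-group which is cyclic or has only one short orbit, then $G$ fixes a place.

By a theorem of Weil \cite[Ch.~VI, \S4]{Se}, every finite $G\le\aut(K)$ has a complex representation $\mathcal V$ with $\dim\mathcal V^A=2\g(K^A)$ for all $A\le G$, in which $\sigma\ne1$ has trace $2-i(\sigma)$. Here $i(\sigma)$ counts the fixed places of $\sigma$ with multiplicity.

\begin{lemma}[Dickson]\label{dick}
Let $p\ge5$. A finite subgroup of $\PGL(2,\K)$ of order prime to $p$ is cyclic, dihedral (possibly a four-group), $\bA_4$, $\bS_4$ or $\bA_5$. A finite subgroup with a non-normal Sylow $p$-subgroup is conjugate to $\PSL(2,p^f)$ or $\PGL(2,p^f)$.
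\end{lemma}

\begin{lemma}[Valentini--Madan \cite{VM}, {\cite[Theorem 11.93]{HKT}}]\label{vm}
Let $p\ge5$ and $\g(K)\ge2$. Let $S\le\aut(K)$ have order $p$, a rational fixed field, and at least two fixed places. Then either $S$ is normal in $\aut(K)$, or $K$ is an Artin--Mumford field $(x^p-x)(y^p-y)=c$, in which case $\aut(K)$ has a normal Sylow $p$-subgroup.
\end{lemma}

We need the following results on finite groups. As usual, $O_p(G)$ and $O_{p'}(G)$ are the largest normal $p$-subgroup and $p'$-subgroup of $G$. A subgroup is \emph{TI} if any two distinct conjugates of it intersect trivially.

\begin{lemma}[Kantor--O'Nan--Seitz \cite{KOS}]\label{kos}
Let $p\ge5$. A $2$-transitive group of degree $p^a+1$ with cyclic two-point stabilizers has a regular normal subgroup, or is $\PSL(2,q)$ or $\PGL(2,q)$ with $p^a=q$, or is $\PSU(3,q)$ or $\PGU(3,q)$ with $p^a=q^3$, in its natural action.
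\end{lemma}

\begin{lemma}[Alperin--Brauer--Gorenstein \cite{ABG}]\label{abg}
A non-abelian simple group whose Sylow $2$-subgroups have a cyclic subgroup of index at most $2$ is $\bA_7$, $M_{11}$, or one of $\PSL(2,\bar q)$, $\PSL(3,\bar q)$, $\PSU(3,\bar q)$ with $\bar q$ odd.
\end{lemma}

\begin{lemma}\label{syl}
Let $p\ge5$, and let $T$ be a non-abelian simple group with a Sylow $p$-subgroup $S_0\ne1$.
\begin{enumerate}
\item[\rm(i)] {\rm\cite{GMN}} $N_T(S_0)\ne S_0$.
\item[\rm(ii)] {\rm\cite{GNT}} If $|N_T(S_0)|$ is odd, then $S_0$ is cyclic or $T\cong\PSL(2,p^f)$.
\item[\rm(iii)] {\rm\cite{Gr}} An automorphism of $T$ of $p$-power order which centralizes $S_0$ is inner.
\item[\rm(iv)] {\rm\cite[Theorem 2]{GTT}} Let $T\le G\le\aut(T)$, and suppose that a Sylow $p$-subgroup $S$ of $G$ is normal in every proper subgroup of $G$ containing it. Then $G=T$, or $p=5$ and $G={}^2B_2(32).5$.
\end{enumerate}
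In the last group, $S$ is TI and $N_G(S)/S$ is cyclic of order $4$; see {\rm\cite{BM}}.
\end{lemma}

The next lemma describes the normalizer of a Sylow torus; see \cite{BrM}, \cite[Ch.~25]{MT} and \cite[\S3.5]{GM}. We use the Shephard--Todd notation for reflection groups.

\begin{lemma}[Brou\'e--Malle]\label{tori}
Let $p\ge7$, and let $T$ be a simple group of Lie type in characteristic other than $p$, with non-cyclic Sylow $p$-subgroups. Then $T$ has a proper subgroup $H_0$ which contains a Sylow $p$-subgroup and whose conjugacy class is invariant under $\aut(T)$. It has a normal $p$-solvable subgroup whose quotient $W$ is one of the following:
\begin{enumerate}
\item[\rm(i)] $\bS_n$ with $n\ge3$, where $T=\PSL(n,\bar q)$ or $\PSU(n,\bar q)$;
\item[\rm(ii)] $G(m,1,a)$ or $G(m,2,a)$ with $m,a\ge2$ and $p\nmid m$;
\item[\rm(iii)] an exceptional Weyl group, the dihedral group of order $16$, or $G_i$ with $i\in\{4,5,8,9,10,12,16,25,26,31,32\}$.
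\end{enumerate}
\end{lemma}
The non-abelian composition factors of these groups $W$ are alternating groups, $\mathrm{PSp}(4,3)$, $\mathrm{Sp}(6,2)$ and $\Omega^+(8,2)$. Apart from $\bS_3$ in (i), each $W$ has a non-cyclic Sylow subgroup for some prime other than $p$.

\section{Composita of two extensions with one ramified place}\label{comp}
In this section $p$ is arbitrary. Let $K_1$ and $K_2$ be Galois extensions of $\K(x)$ of $p$-power degrees $q_1,q_2>1$. Assume that only the pole of $x$ ramifies in $K_1$, and only the zero of $x$ ramifies in $K_2$. Both places are then totally ramified. So $K=K_1K_2$ has Galois group $\Delta=\Delta_1\times\Delta_2$ over $\K(x)$, where $\Delta_i=\mathrm{Gal}(K|K_{3-i})$ has order $q_i$.

Let $\Omega_1$ be the set of the $q_2$ poles of $x$ in $K$, let $\Omega_2$ be the set of its $q_1$ zeros, and put $\Omega=\Omega_1\cup\Omega_2$. Each non-trivial element of $\Delta_i$ has $\Omega_i$ as its set of fixed places, and the elements outside $\Delta_1\cup\Delta_2$ fix no place. For $P\in\Omega_i$ put $\delta_i=\delta(\Delta,P)$. By (\ref{hur}),
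\begin{equation}\label{gen}
\delta_i=q_i-2+2\g(K_i),\qquad 2\g(K)-2=q_2\delta_1+q_1\delta_2 .
\end{equation}

\begin{theorem}\label{fp}
Assume that neither $K_1$ nor $K_2$ is a rational field of degree $2$ over $\K(x)$. Then $\Delta$ is normal in $\aut(K)$. The group $\aut(K)/\Delta$ consists of the substitutions $x\mapsto\lambda x$ which extend to automorphisms of both $K_1$ and $K_2$, and the substitutions $x\mapsto\lambda/x$ which extend to an isomorphism from $K_1$ to $K_2$.
\end{theorem}

The hypothesis always holds for odd $p$. It means that $\delta_1,\delta_2>0$, so $G=\aut(K)$ is finite. The proof needs three lemmas.

\begin{lemma}\label{inertia}
$G_P^{(1)}=\Delta_i$ for every $P\in\Omega_i$.
\end{lemma}
\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $G$ containing $\Delta$, and let $S_1=N_S(\Delta)$. The $p$-group $S_1/\Delta$ consists of substitutions $x\mapsto\lambda x^{\pm1}$. So either $S=\Delta$, or $p=2$ and $S_1/\Delta$ is generated by an involution $x\mapsto\lambda/x$. In the second case exactly two places of $K^{S_1}$ ramify in $K$. One lies under $\Omega$ and has $\delta>0$. The other lies under $x=\sqrt\lambda$ and has $\delta=0$, since the involution has jump $1$. The $2$-group $N_S(S_1)/S_1$ fixes both places of the rational field $K^{S_1}$. Hence it is trivial, and $S=S_1$.

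In either case, the stabilizers in $S$ with $\delta>0$ are $\Delta_1$ and $\Delta_2$. Now $G_P^{(1)}$ contains $\Delta_i$ and is conjugate to such a stabilizer $\Delta_j$. Counting the fixed places of a non-trivial element of $\Delta_i$ gives $q_{3-i}=q_{3-j}$. Therefore $q_i=q_j$.
\end{proof}

\begin{lemma}\label{two}
Let $\Delta\le H\le G$. If $H$ has at least two wild orbits, or at least two tame short orbits, then $H$ preserves $\Omega$.
\end{lemma}
\begin{proof}
By (\ref{hur}) and (\ref{gen}), the sum of all $\delta(H,P)$ is at most $q_2\delta_1+q_1\delta_2$. This is already the contribution of $\Omega$. So $\Omega$ is the set of wild places with $\delta(H,P)>0$.
\end{proof}

\begin{lemma}\label{blocks}
Suppose that $G$ does not preserve $\Omega$. Then $G$ has one wild orbit $\Lambda$ and at most one tame short orbit, $q_1=q_2=q$, and $\delta_1=\delta_2=\delta$. Write $|G_P|=eq$ for $P\in\Lambda$. Then $\Delta$ is a normal subgroup of index $e$ in $N_G(\Delta_1)=N_G(\Delta_2)$. After rescaling $x$, the group $N_G(\Delta)/\Delta$ consists of the substitutions $x\mapsto\zeta x^{\pm1}$ with $\zeta^e=1$.
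\end{lemma}
\begin{proof}
The first claim follows from Lemmas \ref{inertia} and \ref{two}. The group $N_G(\Delta_1)$ is the stabilizer of $\Omega_1$, and equals $\Delta G_P$ for $P\in\Omega_1$. It has at least two wild orbits, so it preserves $\Omega_2$. By symmetry it equals $N_G(\Delta_2)$. An element conjugating $\Delta_1$ to $\Delta_2$ normalizes this group, and hence its normal Sylow $p$-subgroup $\Delta$. It therefore induces a substitution $x\mapsto\lambda/x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fp}]
If $G$ preserves $\Omega$, then by Lemma \ref{inertia} it permutes $\Delta_1,\Delta_2$, and hence $K_1,K_2$. Conversely, each substitution in the statement extends to $K_1K_2$. So it suffices to rule out the situation of Lemma \ref{blocks}.

In that situation, distinct conjugates of $\Delta_1$ intersect trivially. Their sets of fixed places, which we call \emph{blocks}, have size $q$ and partition $\Lambda$. By Lemma \ref{blocks}, each conjugate $U$ has a partner $U^*$, with $U^{**}=U$, such that $U\times U^*$ is the unique Sylow $p$-subgroup of $N_G(U)$. A $p$-element which fixes a place and preserves the block of $U$ lies in $U$ or in $U^*$. Hence a non-trivial $p$-element with a fixed place preserves at most two blocks.

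\emph{Let $p=2$.} The substitution $x\mapsto1/x$ has a lift $\tau$ fixing a place $P$ over $x=1$. This lift is an involution with jump $1$ at $P$. Let $B$ be its block. The group $R=\{\sigma\sigma^\tau:\sigma\in\Delta_1\}$ centralizes $\tau$, so it preserves $B$. As $\Delta$ is semiregular outside $\Omega$ and $|R|=|B|$, the group $R$ is the whole stabilizer of $B$ in $\Delta$. Thus the blocks $\sigma B$, $\sigma\in\Delta_1$, are distinct. If $\sigma^2=1$, then $\tau\sigma B=\sigma^\tau B=\sigma B$. Hence $\Delta_1$ has only one involution, and $\tau$ is the only involution of $G_P^{(1)}$. Since $\tau$ has jump $1$, we get $G_P^{(2)}=1$. Then $G_P^{(1)}$ is elementary abelian, so $q=2$ and $\delta=0$, a contradiction.

\emph{Let $p$ be odd.} Put $h=\g(K_1)=\g(K_2)$, so that $\g(K)=(q-1)^2+2qh$. Give $\mathcal V$ a $G$-invariant Hermitian product, and let $\pi_U$ be the orthogonal projection on $\mathcal V^U$. For distinct conjugates $U,U'$ of $\Delta_1$, expand $q^2\operatorname{tr}(\pi_U\pi_{U'})$ as the sum of the traces of $\sigma\sigma'$ with $\sigma\in U$, $\sigma'\in U'$. The terms with $\sigma=1$ or $\sigma'=1$ have a sum independent of the pair. For the pair $\Delta_1,\Delta_2$ the total is $q^2\dim\mathcal V^\Delta=0$, and all the other terms equal $2$. Therefore
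$$0\le q^2\operatorname{tr}(\pi_U\pi_{U'})=-\sum_{\sigma,\sigma'\ne1}i(\sigma\sigma').$$
So the spaces $\mathcal V^U$ are pairwise orthogonal, and no product $\sigma\sigma'$ with $\sigma,\sigma'\ne1$ fixes a place.

Suppose that $h=0$ (compare \cite{MZ,Fu}). Then $K_1$ and $K_2$ give a model of bidegree $(q,q)$ in $\mathbb P^1\times\mathbb P^1$, which is smooth since its genus is $(q-1)^2$. Let $F$ be a long orbit of a third conjugate $U$. By the previous paragraph, no line of either ruling contains two points of $F$. As $2(q-2)\ge q-1$, any $q-1$ points of $F$ lie on a curve of bidegree $(q-2,q-2)$ missing the last point. So $F$ imposes independent conditions on the canonical series, and $\ell(F)=1$. This is absurd, as $K^U$ is rational.

Now let $h\ge1$, and write $|\Lambda|=2q+cq^2$ with $c\ge1$. There are $2+cq$ blocks, so orthogonality gives $(2+cq)h\le\g(K)$. Hence
\begin{equation}\label{orth}
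(c-2)h<q.
\end{equation}
Let $t$ be the order of a stabilizer in the tame short orbit, with $t=1$ if there is none, and put $u=t\delta-eq$. Formula (\ref{hur}) reads $2t\delta=(2+cq)u$, that is, $cu=2e$. The group $N_G(\Delta)/\Delta$ permutes the $c$ places of $\K(x)$ under $\Lambda\setminus\Omega$, and the substitutions $x\mapsto\zeta x$ act semiregularly on them. So $e\mid c$ and $u\in\{1,2\}$. If $u=2$, then $c=e$, so an involution fixes one of these places and $e$ is even.

From $\delta=q-2+2h$ we get
$$(e-t)q=2t(h-1)-u.$$
Thus $t\le e$. Equality would force $u=2$ and $e=1$, which was just excluded. By (\ref{cong}), $e$ divides $t+u$, so $t=e-u$. Then $2t(h-1)=u(q+1)$ and $c-2=2t/u$. This gives $(c-2)(h-1)=q+1$, contradicting (\ref{orth}).
\end{proof}

\begin{corollary}
Let $K$ be given by $z^{q_1}+z=x^{m_1}$ and $s^{q_2}+s=x^{-m_2}$, where $m_i\ge1$, $p\nmid m_i$ and $(q_i,m_i)\ne(2,1)$. Put $n=\gcd(m_1(q_1-1),m_2(q_2-1))$. Then $\aut(K)=\Delta\rtimes D$, where $D$ is dihedral of order $2n$ if $(q_1,m_1)=(q_2,m_2)$, and cyclic of order $n$ otherwise.
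\end{corollary}
\begin{proof}
The field $K_1$ is the compositum of the extensions $y^p-y=\mu x^{m_1}$ with $\mu^{q_1}=-\mu$. So $x\mapsto\lambda x$ extends to $K_1$ exactly when $\lambda^{m_1}\in\F_{q_1}$, and similarly for $K_2$. An isomorphism as in Theorem \ref{fp} forces equal degrees and genera, hence $(q_1,m_1)=(q_2,m_2)$. The complement is generated by the maps $(x,z,s)\mapsto(\lambda x,\lambda^{m_1}z,\lambda^{-m_2}s)$ with $\lambda^n=1$, together with $(x,z,s)\mapsto(1/x,s,z)$ in the symmetric case.
\end{proof}

\begin{rem}\label{ex2}
The hypothesis of Theorem \ref{fp} cannot be dropped. Let $p=2$, $z^2+z=x$ and $v=z/(z+1)$, so that $v+1/v=1/x$. For odd $m\ge3$, the function $v^m+v^{-m}$ is a polynomial in $1/x$. Define $K_2$ by $s^2+s=v^m+v^{-m}$. Then the automorphisms $(v,s)\mapsto(\zeta v,s)$ with $\zeta^m=1\ne\zeta$ do not normalize $\Delta$.
\end{rem}

\section{Some subgroups of $\aut(K)$}
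From now on $p\ge5$. Call a pair $(K,G)$ \emph{admissible} if $G$ is a finite subgroup of $\aut(K)$ and $K^S$ is rational for a Sylow $p$-subgroup $S$ of $G$. Then $(K,H)$ is admissible whenever $S\le H\le G$, and $(K^M,G/M)$ is admissible for every normal subgroup $M$.

In this section $(K,G)$ is admissible, $N=N_G(S)$ and $D=N/S$. As $D$ acts faithfully on $K^S$, it is one of the prime to $p$ groups of Lemma \ref{dick}. In particular,
\begin{equation}\label{ab}
\text{every abelian subgroup of $D$ is cyclic or a four-group.}
\end{equation}

\begin{lemma}\label{solv}
If $G$ is $p$-solvable, then $S$ is normal in $G$.
\end{lemma}
\begin{proof}
Suppose not. We may assume $O_p(G)=1\ne S$. By the Hall--Higman lemma, $S$ does not centralize $O_{p'}(G)$. By coprime action, $S$ acts non-trivially and irreducibly on an elementary abelian section $V$ of an $S$-invariant Sylow subgroup of $O_{p'}(G)$. Passing to a subgroup and a quotient, we may assume $G=V\rtimes S$ and $C_V(S)=1$.

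Choose $A<S$ maximal subject to $V_0=C_V(A)\ne1$. Then $V=V_0\times[V,A]$. Let $Y$ be the fixed field of $[V,A]A$, and let $\tau\in N_S(A)/A$ have order $p$. The group $V_0\rtimes\langle\tau\rangle$ acts faithfully on $Y$, and $C_{V_0}(\tau)=1$.

Suppose that $V_0$ acts on a holomorphic differential $\omega\ne0$ of $Y$ through a non-trivial character. View this as a character of $V$ trivial on $[V,A]$. Its stabilizer in $S$ has a non-trivial fixed point on $V$, and so equals $A$. Hence the differentials $\sigma\omega$, $\sigma\in S/A$, belong to distinct characters of $V$, and their sum is non-zero. This sum is the trace of $\omega$ from $K^A$ to $K^S$. It is a holomorphic differential of a rational field, which is impossible.

Therefore $\g(Y)=\g(Y^{V_0})$. So either $Y$ is rational, or $Y$ is elliptic and $V_0$ consists of translations. The first case contradicts Lemma \ref{dick}. In the second, $\tau$ is also a translation because $p\ge5$, and so it centralizes $V_0$, again a contradiction.
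\end{proof}

\begin{lemma}\label{num}
Suppose that $S$ is TI and not normal, and that its conjugates generate $G$. Then $G$ has one wild orbit $\Lambda$ and at most one tame short orbit. Let $t$ be the order of a stabilizer in the latter, with $t=1$ if there is none. For $P\in\Lambda$ write
$$\kappa=|G_P^{(1)}|,\quad|G_P|=e\kappa,\quad\delta=\delta(G,P),\quad u=t\delta-e\kappa,\quad|G:N|=1+b\kappa.$$
Let $r$ be the number of short orbits of $S$. Then:
\begin{enumerate}
\item[\rm(i)] $D$ has order $er$ and is transitive on the short orbits of $S$;
\item[\rm(ii)] $b$ is a multiple of $|S|/\kappa$, and $S$ has $rb$ long orbits in $\Lambda$;
\item[\rm(iii)] $\gcd(e,t)=1$, and $u$ has the sign of $\g(K)-1$;
\item[\rm(iv)] $ub=e+t-2t/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\nu=|G:N|$, so that $\nu\equiv1\pmod{|S|}$. For a wild place $P$, the group $G_P^{(1)}$ lies in a unique Sylow $p$-subgroup. In each wild orbit, the places for which this subgroup is $S$ form one $N$-orbit, make up a proportion $1/\nu$, and satisfy $G_P\le N$. The group $S$ is semiregular on all other places. Comparing (\ref{hur}) for $S$ and for $G$ gives
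\begin{equation}\label{cmp}
-\frac2{|G:S|}=k-2+\sum_{i=1}^l\Big(1-\frac1{t_i}\Big)+\sum_{j=1}^k\frac{(\nu-1)\delta_j-\kappa_j}{\nu e_j\kappa_j},
\end{equation}
where $j$ indexes the wild orbits. The last sum is positive, by (\ref{cong}) and $\nu\ge6$. Hence $k=1$ and $l\le1$. Now (i) and (ii) follow by counting. Substituting $|G:S|=er\nu$ in (\ref{cmp}) gives (iv), and (\ref{hur}) gives $2\g(K)-2=|\Lambda|u/t$.

If $t>1$, take a generator of $K^G$ with its pole under $\Lambda$ and its zero under the tame short orbit. Its divisor in the rational field $K^S$ is divisible by $d=\gcd(e,t)$, so it is a $d$-th power there. Thus $G$ has a cyclic quotient of order $d$ prime to $p$, whence $d=1$.
\end{proof}

The next proposition is the zero $p$-rank case. Arguments of this type go back to Henn; see \cite[\S11.12]{HKT}, and also \cite{GMP,Ta1}.

\begin{proposition}\label{one}
Suppose that $S$ is not normal and has only one short orbit. Then $S$ is TI and fixes a place $P$, and $G$ is $2$-transitive on the orbit of $P$, which has length $|S|+1$. The kernel $Z$ of this action is a cyclic central $p'$-group. Either $|S|=q$ and $G/Z$ is $\PSL(2,q)$ or $\PGL(2,q)$, or $|S|=q^3$ and $G/Z$ is $\PSU(3,q)$ or $\PGU(3,q)$.
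\end{proposition}
\begin{proof}
The group $S$ fixes a place $P$ and is semiregular elsewhere. So $S=G_P^{(1)}$ is TI and $N=G_P$. Apply Lemma \ref{num} to the subgroup $G_0$ generated by the conjugates of $S$. Here $r=1$, $\kappa=|S|$ and $ub=e-t$. We show that $b=1$.

If $u<0$, then $K$ is rational and Lemma \ref{dick} applies. If $u=0$, then $e=t=1$ and $\delta=\kappa$, against (\ref{cong}). If $u>0$, then $b<e$. The cyclic group $N_{G_0}(S)/S$, of order $e>1$, fixes a second place of $K^S$ and is semiregular on the remaining ones. The places above this second place have stabilizers of order divisible by $e$. They lie in $\Lambda$, because $\gcd(e,t)=1$. Hence $b\equiv1\pmod e$, and $b=1$.

Thus $S$ is regular on $\Lambda\setminus\{P\}$, and a two-point stabilizer $C$ in $G$ is a cyclic $p'$-group. The kernel $Z\le C$ normalizes, and therefore centralizes, each conjugate of $S$. So it is central in $G=G_0C$. By Lemma \ref{solv}, $G/Z$ has no regular normal subgroup, and Lemma \ref{kos} completes the proof.
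\end{proof}

\begin{proposition}\label{ti}
Suppose that $S$ is TI and not normal. If $S$ or $D$ is cyclic, then $S$ has only one short orbit.
\end{proposition}
\begin{proof}
We may assume that the conjugates of $S$ generate $G$. Suppose that $r\ge2$ in Lemma \ref{num}. Formula (\ref{hur}) for $S$ gives $\g(K)\ge2$. So $|S|>p$ by Lemma \ref{vm}, and
\begin{equation}\label{ub}
1\le u\le ub<e+t.
\end{equation}

Let $D$ be cyclic. Its orbits of length greater than one on the places of $K^S$ are regular, so $e=1$ and $ub\le t$. If $t=1$, then $\delta=\kappa+1$, against (\ref{cong}). So $t\ge2$, and $u\le t$ gives $2(\kappa-3)\le t(\delta-1)\le\kappa$. Hence $\kappa=5$, $t=2$ and $b\le2$. Then $|S|=5$ by Lemma \ref{num}(ii), a contradiction.

Now let $S$ be cyclic and $D$ non-cyclic. Then $S$ fixes a place $P$, so $\kappa=|S|=p^n$ with $n\ge2$. The upper jumps $j=v_1<\dots<v_n$ at $P$ satisfy $v_{i+1}\ge pv_i$; see \cite{Sch}. By the conductor-discriminant formula,
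$$\delta+1=\sum_{i=1}^n(p^i-p^{i-1})v_i\ge j(p-1)(1+p^{2n-2})\ge4j(\kappa+1).$$
The group $D$ acts on $S$ through an abelian quotient, which has exponent at most $3$ by Lemma \ref{dick}. The centralizer of $S$ in a cyclic complement of $S$ in $G_P$ has order dividing $j$. Thus $e\le3j$. Now (\ref{ub}) gives $t(\delta-1)<e(\kappa+1)\le3j(\kappa+1)$, a contradiction.
\end{proof}

The last step of the following proof is the even genus argument used in \cite{KMS,GK2}.

\begin{lemma}\label{even}
Suppose that $D$ contains a four-group, or that $|D|$ is even and $p\equiv1\pmod4$. Then $\g(K)$ is even, and every $2$-subgroup of $G$ has a cyclic subgroup of index at most $2$.
\end{lemma}
\begin{proof}
Identify $D$ with a complement of $S$ in $N$. Take an involution $\iota\in D$, inside a four-group if there is one. It fixes exactly two places of $K^S$. By Glauberman's lemma on coprime action, the places fixed by $\iota$ above each of them form one non-empty orbit of $C_S(\iota)$. So $\iota$ fixes $p^a+p^{a'}$ places of $K$. A second involution of the four-group interchanges the two orbits, and then $a=a'$. In both cases $p^a+p^{a'}\equiv2\pmod4$. The Hurwitz formula for $\langle\iota\rangle$ gives $2\g(K)-2\equiv2\pmod4$.

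The Hurwitz formula for a $2$-subgroup, read modulo $4$, now shows that it has an orbit of length at most $2$. The corresponding stabilizer is cyclic.
\end{proof}

\section{Main result}\label{main}
\begin{theorem}\label{mr}
Let $p\ge5$, and let $K|\K(x)$ be a Galois extension whose Galois group $\Delta$ is a finite $p$-group. Let $G$ be a finite subgroup of $\aut(K)$ containing $\Delta$, for instance $G=\aut(K)$ if $\g(K)\ge2$. Let $S\ge\Delta$ be a Sylow $p$-subgroup of $G$, and put $O=O_p(G)$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $G=S\rtimes D$, where $D$ is a cyclic or dihedral $p'$-group, $\bA_4$, $\bS_4$, or, if $p>5$, $\bA_5$.
\item[\rm(ii)] Exactly one place of $K^O$ is ramified over $K^S$. The group $G/O$ is $2$-transitive on its orbit, which has length $|S:O|+1$, and the kernel is a cyclic central $p'$-group. The induced group is $\PSL(2,q)$ or $\PGL(2,q)$ with $|S:O|=q$, or $\PSU(3,q)$ or $\PGU(3,q)$ with $|S:O|=q^3$.
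\end{enumerate}
\end{theorem}

The pair $(K,G)$ is admissible. If $S=O$, then (i) follows from Lemma \ref{dick} and the Schur--Zassenhaus theorem. By Proposition \ref{one}, applied to $(K^O,G/O)$, it therefore suffices to prove that for every admissible pair at most one place of $K^S$ ramifies in $K^O$.

Take a counterexample with $|G|$ minimal. Then $O=1$, and $S$ has at least two short orbits. Call the simple groups $\PSL(2,p^f)$ and $\PSU(3,p^f)$ \emph{standard}. By minimality,
\begin{equation}\label{over}
\parbox{0.82\textwidth}{if $S\le H<G$, then $O_p(H)\ne1$, and either $H\le N$, or $H$ has a unique non-abelian composition factor, which is standard.}
\end{equation}
In particular the conjugates of $S$ generate $G$. We distinguish two cases, and in each we contradict Proposition \ref{ti}.

\subsection{Case I: $G$ has a non-trivial normal $p'$-subgroup}
Let $Z$ be such a subgroup. By Lemma \ref{solv}, applied to $ZS$, it centralizes $S$, and so it is central in $G$. Hence $O_p(G/Z)=1$. By minimality, Proposition \ref{one} applies to $(K^Z,G/Z)$. It follows that $S$ is TI and that $N/SZ$ is cyclic, so $D$ is abelian. If $D$ is not cyclic, then $|N/SZ|\le2$ by (\ref{ab}). But $|N/SZ|$ is at least $(q-1)/2$ in the linear case and at least $(q^2-1)/3$ in the unitary case, so $|S|=5$. Thus $D$ or $S$ is cyclic, contradicting Proposition \ref{ti}.

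\subsection{Case II: $G$ has no non-trivial normal $p'$-subgroup}
Now the socle of $G$ is a product $E=T_1\times\dots\times T_m$ of non-abelian simple groups of order divisible by $p$.

\begin{lemma}\label{as}
The socle is a simple group $T$, and $G=TS$. Moreover $N_T(S_0)\le N$, where $S_0=S\cap T$.
\end{lemma}
\begin{proof}
Put $S_0=S\cap E$. The group $N_E(S_0)S$ is $p$-solvable, so it lies in $N$ by Lemma \ref{solv}. Hence $N_E(S_0)/S_0=D_1\times\dots\times D_m$ embeds in $D$ and is centralized by $S$. Here $D_i=N_{T_i}(S\cap T_i)/(S\cap T_i)$ is non-trivial by Lemma \ref{syl}(i). So $S$ normalizes each $T_i$.

Suppose that $m\ge2$. Then $T_iS<G$, and $T_i$ is standard by (\ref{over}). So $D_i$ is cyclic of order divisible by $(p-1)/2$. By (\ref{ab}), $D_1\times D_2$ is a four-group. This contradicts Lemma \ref{even}, since $T_1\times T_2$ contains an elementary abelian group of order $16$. Thus $m=1$. Finally $O_p(TS)=1$, so $G=TS$ by (\ref{over}).
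\end{proof}

\begin{lemma}\label{frat}
Let $H_0<T$ contain a Sylow $p$-subgroup of $T$, and let its conjugacy class be invariant under $G$. Then either $H_0$ is conjugate to a subgroup of $N$, or $H_0$ has a unique non-abelian composition factor, which is standard.
\end{lemma}
\begin{proof}
By the Frattini argument, $G=TH$ with $H=N_G(H_0)<G$. So $H$ contains a Sylow $p$-subgroup of $G$. The quotient $H/H_0$ is $p$-solvable, because $(H\cap T)/H_0$ is a $p'$-group and $G/T$ is a $p$-group. Now apply (\ref{over}).
\end{proof}

\begin{lemma}\label{cyc}
Either $S_0$ is cyclic or $T$ is standard.
\end{lemma}
\begin{proof}
Suppose that neither holds.

(a) \emph{$T$ is neither alternating nor of Lie type in characteristic $p$.} If $T=\bA_n$, then $n\ge2p$, and the normalizer of $S_0$ in $\bS_n$ contains $C_{p-1}\times C_{p-1}$. If $T$ is of Lie type in characteristic $p$, then its twisted rank is at least $2$, and $N_T(S_0)$ contains a Cartan subgroup. As $p\ge5$, in both cases $N_T(S_0)/S_0$ has a non-cyclic abelian subgroup of order greater than $4$. This contradicts (\ref{ab}).

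(b) \emph{$T$ is not $\PSL(3,\bar q)$ or $\PSU(3,\bar q)$ with $\bar q\ne4$.} Otherwise, since $S_0$ is not cyclic, $p$ divides $\bar q-1$ or $\bar q+1$ respectively, and $\bar q>4$. Lemma \ref{frat} applies to the image in $T$ of $\mathrm{GL}(2,\bar q)$ or $\mathrm{GU}(2,\bar q)$. This image has the composition factor $\PSL(2,\bar q)$, which has order divisible by $p$ and is not standard, a contradiction.

(c) \emph{We have $p\equiv3\pmod4$, and all Sylow subgroups of $D$ are cyclic.} By (a), (b) and our assumption, $T$ is not in the list of Lemma \ref{abg}. By Lemma \ref{syl}(ii), $|D|$ is even. So Lemma \ref{even} shows that $p\equiv3\pmod4$ and that $D$ contains no four-group. Thus $D$ is cyclic, or dihedral of twice odd order.

(d) \emph{$T$ is not sporadic.} By (c) and $p^2\mid|T|$, only the following cases arise. Their Sylow normalizers are recorded in \cite{Wi}.
\begin{center}
\begin{tabular}{c|c|c}
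$p$&$T$&a subgroup of $N_T(S_0)/S_0$\\ \hline
$7$&$He,\ Fi_{24}',\ M$&$C_3\times C_3$\\
$7$&$O'N$&dihedral of order $8$\\
$7$&$Co_1,\ Th,\ B$&$\SL(2,3)$\\
$11$&$J_4,\ M$&$\SL(2,3)$
\end{tabular}
\end{center}
Each case contradicts (c).

By the classification of finite simple groups, $T$ is of Lie type in characteristic other than $p$. Also $p\ge7$ by (c). Take $H_0$ and $W$ as in Lemma \ref{tori}. No composition factor of $W$ is standard, so the same holds for $H_0$. By Lemma \ref{frat}, $H_0$ is conjugate to a subgroup of $N$. By (c), the Sylow subgroups of $W$ for the primes other than $p$ are cyclic. Hence $W=\bS_3$, and $T$ is $\PSL(3,\bar q)$ or $\PSU(3,\bar q)$. By (b), $\bar q=4$. But these two groups have cyclic Sylow $p$-subgroups for $p\ge7$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mr}]
For $1\ne R\le S_0$, the group $N_G(R)$ is $p$-solvable. Indeed, if $S_0$ is cyclic, then $C_T(R)$ has a normal $p$-complement by Burnside's theorem. If $T$ is standard, then $N_T(R)$ lies in a Borel subgroup.

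Let $S\le H<G$, so that $O_p(H)\ne1$. If $O_p(H)\cap T=1$, then $O_p(H)$ centralizes $H\cap T\ge S_0$, against Lemma \ref{syl}(iii). So $H$ normalizes a non-trivial subgroup of $S_0$. Hence $H$ is $p$-solvable, and $H\le N$ by Lemma \ref{solv}.

Lemma \ref{syl}(iv) now gives $G=T$ or $G={}^2B_2(32).5$. If $G$ is the latter group or is standard, then $S$ is TI and $D$ is cyclic. Otherwise $S$ is cyclic by Lemma \ref{cyc}. It is then TI, because the normalizer of its subgroup of order $p$ lies in $N$. Both possibilities contradict Proposition \ref{ti}.
\end{proof}

\section{The Galois subcover $K^{O}$}\label{quot}
In case (i) of Theorem \ref{mr}, the field $K^O$ is rational. We now determine it in case (ii). For zero $p$-rank curves with large automorphism groups, compare \cite{Ta1}.

\begin{theorem}\label{eqs}
In case {\rm(ii)} of Theorem \ref{mr} we have $K^S=\K(y)$, and $K^O$ is given by
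\begin{align*}
&z^q-z=y^j,&&j\mid q+1,&&\text{in the linear case},\\
&z^{q^2}-z=y^j,\quad s^q+s=z^{q+1},&&j\mid q^2-q+1,&&\text{in the unitary case}.
\end{align*}
\end{theorem}
\begin{proof}
We may assume that $O=1$ and that the conjugates of $S$ generate $G$. Then $G$ is a perfect central extension of a standard group, hence a quotient of $\SL(2,q)$ or $\mathrm{SU}(3,q)$. We use Lemma \ref{num}, with $r=b=1$. Let $S$ fix $P$, take $P'\in\Lambda\setminus\{P\}$, and let $C$ be the stabilizer of both places.

Put $S_1=[S,S]$ and $n=|S:S_1|$. In the linear case $S_1=1$ and $n=q$. In the unitary case $S_1=Z(S)$ and $n=q^2$. We have $e=|C|=(n-1)/d$, where $d\mid2$ or $d\mid\gcd(3,q+1)$ respectively. The group $C$ is irreducible on $S/S_1$, and on $S_1$ in the unitary case. So all elements of $S\setminus S_1$ have the same jump $j$, and all non-trivial elements of $S_1$ have the same jump $J$. Expansion in a local parameter gives the following fact.
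\begin{itemize}
\item[$(*)$] If $\phi$ has pole divisor $\mu P$ and $\sigma\in S$ has jump $i$, then $\sigma\phi-\phi$ is regular outside $P$ and has order at least $i-\mu$ at $P$, with equality if $p\nmid\mu$.
\end{itemize}

\emph{Step 1: a principal divisor.} Put $w=(\delta+1)/e$. Then $u=e-t$ becomes $tw=|S|+1$. Every long $S$-orbit is linearly equivalent to $|S|P$. So $\Lambda\sim twP$, and a $G$-orbit with stabilizers of order $t$ is equivalent to $e|S|wP$. The same holds for $P'$. As $\gcd(t,e|S|)=1$, there is a function $\xi$ with divisor $w(P'-P)$.

\emph{Step 2: there is a function $z$ with pole divisor $|S_1|jP$.} In the linear case $w=dj$, so $tdj=q+1$. Take $z=\xi$ if $d=1$, and $z=\sigma\xi-\xi$ with $1\ne\sigma\in S$ if $d=2$.

In the unitary case $\delta+1=j(q^3-q)+J(q-1)$. Hence $q+1$ divides $dJ$, and
$$(q+1)(w-dJ)=dq\big((q+1)j-J\big).$$
The Hasse--Arf theorem, for an abelian subgroup of order $q^2$ containing $S_1$, gives $J\equiv j\pmod q$. So $q^2$ divides $w-dJ$. Next, $t$ divides $q^3+1$ and is prime to $(q+1)/d$. If $d=3$ and $3\mid t$, then $9\nmid q+1$; in that case $G=\PSU(3,q)$ has no element of order $9$, while $3\mid q^2-q+1$. So $t\mid q^2-q+1$ in every case, that is, $q+1\mid w$. Therefore $q^2(q+1)$ divides $w-dJ$.

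The numbers $w-iJ$ with $0\le i<d$ are prime to $p$. Applying $(*)$ to $\xi$ repeatedly, with $1\ne\sigma\in S_1$, shows that $w-iJ$ is a pole number at $P$ for $0\le i\le d$. Thus $0\le w-dJ\le q^3+1$. It follows that $w=dJ$, $J=(q+1)j$ and $tdj=q^2-q+1$. So $J$ is a pole number, and by $(*)$ so is $J-j=qj$.

\emph{Step 3: the equation of $Y=K^{S_1}$.} We may take $z$ to be an eigenvector of $C$ vanishing at $P'$. By $(*)$ it lies in $Y$, where it has degree $j$. On $Y$ the group $S/S_1$ has the single jump $j$, and $(*)$ holds there too. Let $y$ generate $K^S$, with a pole at $P$ and a zero at $P'$. Then $C$ acts on $y$ through a faithful character. Suppose that an eigenvector $\phi\in Y$ has a pole of order $\mu$ under $P$ and a zero of order $i$ under $P'$. Then $\phi^n/y^\mu$ and $\phi/y^i$ are fixed by $C$, so $\mu\equiv i\pmod e$.

For $z$ we have $1\le i\le j$, and we claim that $i=j$. This is clear if $j\le e$ or $z=\xi$. There remains the linear case with $d=2$, $t=1$, $j=e+1$ and $i=1$. In that case some eigenvector $\xi-cz^2$ has a double zero at $P'$ and pole order less than $2e+2$. Its pole order is $2$ or $j+1$. By $(*)$, either $2-j$ is a pole number, or $1$ and then $1-j$ are. This is absurd, as $j\ge3$.

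By $(*)$, $S/S_1$ acts faithfully on $z$ by translations. As $C$ is irreducible on $S/S_1$, the constants form a line over $\F_n$. Rescale $z$ so that they form $\F_n$. Then $z^n-z$ and $y^j$ have the same divisor, and rescaling $y$ gives $z^n-z=y^j$. Also $Y=\K(y,z)$, since $y$ and $z$ have coprime degrees. This settles the linear case.

\emph{Step 4: the second equation.} In the unitary case, $z$ has divisor $jB-JP$ in $K$, where $B=\{P\}\cup S_1P'$ is the block of the Hermitian unital through $P$ and $P'$. An element of $G$ interchanging $P$ and $P'$ preserves $B$. So there is a function $s$ with divisor $J(P'-P)$. As in Step 3, we may assume that $S_1$ translates $s$ by the roots of $X^q+X$. Then $K=Y(s)$, and comparing divisors gives $s^q+s=cz^{q+1}$ with $c\in\K^*$.

Let $\sigma\in S$ send $z$ to $z+1$. Then $\sigma s-s$ lies in $Y$ and has pole order $j$ there. By $(*)$, a function in $Y$ with a smaller pole divisor is fixed by $S$, and so is constant because $j<n$. Hence $\sigma s=s+az+a'$ with $a,a'\in\K$. Substituting gives $a^q=c=a$. So $c\in\F_q$, and we replace $s$ by $s/c$.
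\end{proof}

Conversely, the fields in Theorem \ref{eqs} are quotients of the Hermitian and Giulietti--Korchm\'aros fields \cite{GK1} by cyclic groups commuting with $\SL(2,q)$ and $\mathrm{SU}(3,q)$ respectively. So all of them occur.

\begin{corollary}
Let $p\ge5$, and let $K|\K(x)$ be a Galois $p$-extension with group $\Delta$ in which exactly two places of $\K(x)$ ramify. Then $\Delta$ is a Sylow $p$-subgroup of $G=\aut(K)$. Either $G=\Delta\rtimes D$ with $D$ cyclic or dihedral, or case {\rm(ii)} of Theorem \ref{mr} holds and the two ramification indices have ratio $|\Delta:O|>1$. In particular, the first alternative holds whenever the two indices are equal.
\end{corollary}
\begin{proof}
By (\ref{hur}), $\g(K)\ge2$. The group $N_G(\Delta)/\Delta$ preserves a pair of places of $\K(x)$, so it is a cyclic or dihedral $p'$-group. Hence $\Delta$ is a Sylow $p$-subgroup.

Assume case (ii). Let $P$ be the place of $K^O$ fixed by $\Delta/O$, and let $\Lambda$ be its $G$-orbit. Let $B$ be the long $\Delta/O$-orbit over the second ramified place of $\K(x)$. The places of $K^O$ which ramify in $K$ form a $G$-invariant set, equal to $B$ or to $B\cup\{P\}$. In the first case $B$ is a tame orbit of odd length, so $G/O$ has cyclic Sylow $2$-subgroups, which is false. Thus $B\cup\{P\}=\Lambda$. All places of $\Lambda$ have the same ramification index in $K|K^O$, and the claim follows.
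\end{proof}

\begin{rem}
Theorem \ref{mr} does not extend to $p<5$. For $p=3$, the exceptional genus two field in \cite{VM} is a Galois cubic extension of $\K(x)$ with two ramified places, and its automorphism group is $\mathrm{GL}(2,3)$. For $p=2$, take the field of Remark \ref{ex2} with $m\ge5$, and let $G$ be generated by $\Delta$ and the maps $v\mapsto\zeta v$. Then $G/O_2(G)$ is dihedral of order $2m$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ABG} J.L. Alperin, R. Brauer and D. Gorenstein, Finite simple groups of $2$-rank two, \emph{Scripta Math.} 29 (1973).
\bibitem{BM} H.I. Blau and G.O. Michler, Modular representation theory of finite groups with T.I. Sylow $p$-subgroups, \emph{Trans. Amer. Math. Soc.} 319 (1990).
\bibitem{BNZ} H. Borges, J. Niemann and G. Zini, Double Artin--Schreier extensions of rational function fields with many lifted automorphisms, arXiv:2602.13925.
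\bibitem{BrM} M. Brou\'e and G. Malle, Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis, \emph{Math. Ann.} 292 (1992).
\bibitem{Fu} S. Fukasawa, A theorem of Montanucci and Zini for generalized Artin--Mumford curves and its application to Galois points, arXiv:2006.14230.
\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type}, Cambridge Univ. Press, 2020.
\bibitem{GK1} M. Giulietti and G. Korchm\'aros, A new family of maximal curves over a finite field, \emph{Math. Ann.} 343 (2009).
\bibitem{GK2} M. Giulietti and G. Korchm\'aros, Algebraic curves with many automorphisms, \emph{Adv. Math.} 349 (2019).
\bibitem{GKT} M. Giulietti, G. Korchm\'aros and M. Timpanella, Large automorphism groups compared to the $p$-rank of algebraic curves in characteristic $p$, arXiv:2606.10065.
\bibitem{Gr} F. Gross, Automorphisms which centralize a Sylow $p$-subgroup, \emph{J. Algebra} 77 (1982).
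\bibitem{GMN} R.M. Guralnick, G. Malle and G. Navarro, Self-normalizing Sylow subgroups, \emph{Proc. Amer. Math. Soc.} 132 (2004).
\bibitem{GMP} R.M. Guralnick, B. Malmskog and R. Pries, The automorphism groups of a family of maximal curves, \emph{J. Algebra} 361 (2012).
\bibitem{GNT} R.M. Guralnick, G. Navarro and P.H. Tiep, Finite groups with odd Sylow normalizers, \emph{Proc. Amer. Math. Soc.} 144 (2016).
\bibitem{GTT} R.M. Guralnick, H.P. Tong-Viet and G. Tracey, Weakly subnormal subgroups and variations of the Baer--Suzuki theorem, \emph{J. London Math. Soc.} (2025); arXiv:2402.00804.
\bibitem{HKT} J.W.P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton Univ. Press, 2008.
\bibitem{KOS} W.M. Kantor, M.E. O'Nan and G.M. Seitz, $2$-transitive groups in which the stabilizer of two points is cyclic, \emph{J. Algebra} 21 (1972).
\bibitem{Ka} A. Kazemifard, Sharp bounds for solvable automorphism groups of curves in odd characteristic, arXiv:2612.21070.
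\bibitem{KMS} G. Korchm\'aros, M. Montanucci and P. Speziali, Transcendence degree one function fields over a finite field with many automorphisms, \emph{J. Pure Appl. Algebra} 222 (2018).
\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge Univ. Press, 2011.
\bibitem{MZ} M. Montanucci and G. Zini, Generalized Artin--Mumford curves over finite fields, \emph{J. Algebra} 485 (2017).
\bibitem{Sch} H.L. Schmid, Zur Arithmetik der zyklischen $p$-K\"orper, \emph{J. Reine Angew. Math.} 176 (1937).
\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem{Ta1} S. Tafazolian, A classification of zero $p$-rank curves with large automorphism groups in odd characteristic, arXiv:2609.33185.
\bibitem{Ta2} S. Tafazolian, A quadratic bound for automorphism groups of curves of positive $p$-rank in odd characteristic, arXiv:2610.05562.
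\bibitem{VM} R.C. Valentini and M.L. Madan, A Hauptsatz of L.E. Dickson and Artin--Schreier extensions, \emph{J. Reine Angew. Math.} 318 (1980).
\bibitem{Wi} R.A. Wilson, The McKay conjecture is true for the sporadic simple groups, \emph{J. Algebra} 207 (1998).
\end{thebibliography}
\end{document}
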